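\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\boxprod}{\mathbin\square}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Stable Homotopy Types of Commutative $\Gamma$-Rings}
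\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spectra underlie strictly commutative $\Gamma$-rings. Every commutative $\Gamma$-ring either retracts onto the sphere or is a generalized Eilenberg--Mac Lane spectrum. In particular, none of $ku$, $ko$, $MU$, $\tmf$ and $K(\Z)$ has a commutative $\Gamma$-ring model. The proof uses the strict symmetric powers of a single stable equivalence. We then show that inverting a class of positive degree in a commutative $\Gamma$-ring always produces a ring spectrum of chromatic height at most one, and that this bound is sharp. We end with examples.
\end{abstract}

\maketitle

\section{Introduction}

Segal's $\Gamma$-spaces \cite{segal} are among the most economical models for connective spectra \cite{BF}. They carry a symmetric monoidal smash product \cite{lydakis}, and the monoids for this product, called $\Gamma$-rings, model all connective associative ring spectra \cite{schwede-gamma}. They are the basic objects of the treatment of algebraic $K$-theory in \cite{DGM}. Commutative $\Gamma$-rings are the foundation for the absolute algebra of Connes and Consani \cite{CC}, \cite{CK}.

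The homotopy theory of commutative $\Gamma$-rings is much less well understood. An argument going back to Lewis \cite{lewis} shows that they do not inherit the usual stable model structure (see Remark 2.6 of \cite{schwede-gamma}). Lawson \cite{lawson} proved that Dyer--Lashof operations of positive degree vanish on $H_0$ of a commutative $\Gamma$-ring, so that the free $E_\infty$-ring on a zero-cell has no such model. This leaves the realization problem: \emph{which spectra do arise from commutative $\Gamma$-rings?} Lawson's obstruction vanishes whenever $\pi_0$ is generated by the unit. It therefore says nothing about connective $K$-theory, the bordism spectra, topological modular forms, or $K(\Z)$. To our knowledge no obstruction to realizing these was known.

In this paper we solve the realization problem for spectra. We prove in Theorem \ref{thm:main} that a commutative $\Gamma$-ring either admits a map of $\Gamma$-rings to the sphere, or is a product of Eilenberg--Mac Lane spectra, and we identify an ideal of $\pi_0$ that decides between the two cases. A complete list of the realizable spectra follows in Corollary \ref{cor:classification}. The familiar spectra just mentioned are almost all absent from it.

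Our argument can be phrased in the framework of White \cite{white}. He shows that the homotopy theory of strictly commutative monoids is governed by the effect of the operations $h\mapsto h^{\boxprod m}/\Sigma_m$ and $h \mapsto \Sym^m(h)$ on trivial cofibrations, and that it is enough to examine generators. His \emph{commutative monoid axiom} asks that the first operation preserve trivial cofibrations. We run his test on the most basic stable equivalence of $\Gamma$-spaces, the Segal map $j:\Sph\vee \Sph\to \Sph\times \Sph$. The test fails in a very specific way: $\Sym^m(j)$ has the inclusion of the sphere spectrum into its $m$-th symmetric product as a retract. Every commutative $\Gamma$-ring in which the sum of two elements is defined must absorb these symmetric products, and this is the source of the Eilenberg--Mac Lane spectra.

A retraction onto the sphere does not suffice for an $E_\infty$-ring to be realizable. By filtering the strict fixed points of a $\Gamma$-space, we find a second obstruction, which lives in positive degrees. Theorem \ref{thm:height} states that every $E_\infty$-map from a commutative $\Gamma$-ring to a Lubin--Tate theory of height at least two vanishes on homotopy in positive degrees. It follows that rectification fails even for augmented $E_\infty$-rings whose unit map is as highly connected as we please. We do not classify the realizable $E_\infty$-\emph{structures}, and we record some undecided cases at the end of Section \ref{sec:examples}.

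Section \ref{sec:background} recalls what we need about $\Gamma$-spaces. The main theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:additional} relates it to the commutative monoid axiom and states the results on chromatic height, and Section \ref{sec:examples} collects examples. The fixed point filtration is constructed in Appendix \ref{app:filtration}, and Theorem \ref{thm:height} is proved in Appendix \ref{app:height}.

\section{Preliminaries}\label{sec:background}

We refer to \cite{BF}, \cite{lydakis} and \cite{schwede-gamma} for background. A \emph{$\Gamma$-space} is a functor $X$ from finite pointed sets to pointed simplicial sets with $X(*)=*$. It is extended to finite pointed simplicial sets by applying it degreewise and taking the diagonal. Write $m_+$ for the pointed set $\{*,1,\dots,m\}$. For a finite set $A$, let $\Gamma^A$ be the functor $K\mapsto K^A$ represented by $A_+$. Then $\Gamma^A\wedge \Gamma^B\cong \Gamma^{A\times B}$, and the unit for the smash product is $\Sph=\Gamma^1$. We write $\Sym^m(X)=X^{\wedge m}/\Sigma_m$.

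A \emph{commutative $\Gamma$-ring} is a commutative monoid $R$ for this product. Equivalently, $R$ comes with a unit $1\in R(1_+)$ and natural products $R(K)\wedge R(L)\to R(K\wedge L)$ that are strictly unital, associative and symmetric. We impose no fibrancy or cofibrancy condition on $R$.

The spaces $X(S^n)$ form a symmetric spectrum $\bX$. It is connective, its homotopy groups are $\pi_d\bX=\operatorname{colim}_n\pi_{d+n}|X(S^n)|$, and every connective spectrum arises in this way \cite{BF}. If $R$ is a commutative $\Gamma$-ring then $\bR$ is a commutative symmetric ring spectrum, and so determines an $E_\infty$-ring.

For a finite pointed simplicial set $K$, the assembly maps give maps of symmetric spectra
\[
\Sigma^\infty X(K)\longrightarrow X(K\wedge S^\bullet)\longleftarrow K\wedge \bX .
\]
The second is a stable equivalence by Lemma 4.1 of \cite{BF}. Hence there is a natural map
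\[
\theta_K:\Sigma^\infty X(K)\to K\wedge \bX
\]
in the $\infty$-category of spectra. When $X=R$ is a commutative $\Gamma$-ring, the three terms above are lax symmetric monoidal functors of $K$ and both maps are monoidal. The localization from symmetric spectra to spectra is lax symmetric monoidal (Theorem A.7 of \cite{NS}), so $\theta$ is a symmetric monoidal transformation.

Now let $K$ be a finite pointed set. A simplex $x$ of $R(K)$ lies in a path component, and $\theta_K$ sends this component to an element of $\pi_0(K\wedge\bR)=\bigoplus_{k\neq *}\pi_0\bR$. We call its coordinates $[x]_k\in\pi_0\bR$ the \emph{components} of $x$. Since $\theta$ is natural and monoidal, for $f:K\to L$ and $x'\in R(K')$ we have
\begin{equation}\label{eq:components}
[f_*x]_l=\sum_{f(k)=l}[x]_k,\qquad [xx']_{(k,k')}=[x]_k\,[x']_{k'},\qquad [1]_1=1.
\end{equation}

Let $SP^m=\Gamma^m/\Sigma_m$ be the $\Gamma$-space $K\mapsto K^m/\Sigma_m$. We use the same symbol for its spectrum. Insertion of base points gives maps $\Sph=SP^1\to SP^2\to\cdots$. By the Dold--Thom theorem \cite{DT}, the colimit of these spectra is $H\Z$, and the map from $\Sph$ is the unit.

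A connective spectrum is a \emph{generalized Eilenberg--Mac Lane spectrum}, or GEM, if it is equivalent to $\prod_{n\geq 0}\Sigma^nHA_n$ for abelian groups $A_n$. The Hopf map $\eta$ acts trivially on the homotopy of a GEM. A GEM is also acyclic for every Morava $K$-theory $K(n)$ with $0<n<\infty$.

\begin{example}\label{ex:basic}
There are three elementary sources of commutative $\Gamma$-rings.
\begin{enumerate}
\item A simplicial commutative ring $B$ gives $K\mapsto B\otimes\widetilde{\Z}[K]$. Its spectrum is a GEM with homotopy groups $\pi_*B$.
\item A simplicial commutative monoid $M$ gives $K\mapsto M_+\wedge K$. Its spectrum is $\Sigma^\infty_+M$.
\item Any $\Gamma$-space $X$ gives $\Sph\vee X$, with the trivial product on $X\wedge X$. Its spectrum is $\Sph\vee\bX$.
\end{enumerate}
\end{example}

\section{A dichotomy for commutative $\Gamma$-rings}\label{sec:main}

A vertex of $R(2_+)$ may be regarded as two elements of $R$ together with a choice of their sum. The following ideal records the products of elements that can be added.

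\begin{defn}\label{defn:ideal}
The \emph{addition ideal} of a commutative $\Gamma$-ring $R$ is the ideal $J(R)\subseteq\pi_0\bR$ generated by the products $[x]_1[x]_2$, where $x$ runs through the vertices of $R(2_+)$.
\end{defn}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative $\Gamma$-ring.
\begin{enumerate}
\item If $J(R)=\pi_0\bR$, then $\bR$ is a generalized Eilenberg--Mac Lane spectrum.
\item If $J(R)\neq\pi_0\bR$, then there is a map of commutative $\Gamma$-rings $R\to\Sph$. In this case $\bR$ is not a generalized Eilenberg--Mac Lane spectrum.
\end{enumerate}
\end{theorem}

Before the proof we compute the relevant part of the symmetric powers of the inclusion $j:\Sph\vee\Sph\to\Sph\times\Sph=\Gamma^2$.

\begin{lemma}\label{lem:retract}
For each $m\geq 1$, the map $\Sph\to SP^m$ is a retract of $\Sym^m(j)$. The corresponding inclusion of $\Sph$ in $\Sym^m(\Sph\vee\Sph)$ is the summand that uses the first copy of $\Sph$ exactly $m-1$ times and the second copy once.
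\end{lemma}

\begin{proof}
Let $A=\{1,2\}^m$ be the set of words of length $m$ in two letters, with $\Sigma_m$ permuting the positions. Then $j^{\wedge m}$ is the inclusion $\bigvee_A\Sph\to\Gamma^A$ of the wedge in the product.

Let $A_1\subseteq A$ be the set of words in which the letter $2$ occurs exactly once. It is $\Sigma_m$-invariant and isomorphic to $\{1,\dots,m\}$. Extension by the base point $K^{A_1}\to K^A$ and restriction $K^A\to K^{A_1}$ are equivariant and natural in $K$. They preserve the wedges, and their composite is the identity. So $\bigvee_{A_1}\Sph\to\Gamma^{A_1}$ is an equivariant retract of $j^{\wedge m}$. Its quotient by $\Sigma_m$ is $\Sph\to SP^m$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $x$ be a vertex of $R(2_+)$ with components $a=[x]_1$ and $b=[x]_2$. For every $m\geq 1$, the class $a^{m-1}b:\Sph\to\bR$ extends over $SP^m$.
\end{proposition}

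\begin{proof}
The vertex $x$ classifies a map $\Gamma^2\to R$, whose restriction along $j$ represents $a$ and $b$ on the two summands. Because $R$ is strictly commutative, the $m$-fold product factors through $\Sym^m(R)$. Lemma \ref{lem:retract} gives the first arrow in
\[
SP^m\longrightarrow\Sym^m(\Gamma^2)\longrightarrow\Sym^m(R)\longrightarrow R,
\]
and shows that the restriction of this composite to $\Sph$ represents $a^{m-1}b$.
\end{proof}

The next lemma is a version of the classical argument that recognizes products of Eilenberg--Mac Lane spaces by means of symmetric products (see \cite{DT} and Chapter 4 of \cite{farjoun}). We do not assume that the extensions for different $m$ are compatible.

\begin{lemma}\label{lem:gem}
Let $T$ be a connective ring spectrum whose unit extends over $SP^m$ for every $m$. Then $T$ is a GEM.
\end{lemma}

\begin{proof}
Give $H\Z$ a CW structure with finite skeleta $B_N$, where $B_0=\Sph$ is included by the unit. Since $B_N$ is finite, the map $B_N\to H\Z$ factors up to homotopy through some $SP^m$. After increasing $m$, we may assume that $B_N\to SP^m$ restricts to the standard map on $\Sph$. So the unit of $T$ extends to a map $B_N\to T$. The composite $B_N\wedge T\to T\wedge T\to T$ is then a retraction of $T\to B_N\wedge T$.

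For $N>n$ we have $\pi_n(B_N\wedge T)\cong\pi_n(H\Z\wedge T)$, because $T$ is connective. Hence the Hurewicz map $\pi_nT\to\pi_n(H\Z\wedge T)$ has a retraction. The $H\Z$-module $H\Z\wedge T$ is a GEM, so we obtain a map $T\to\Sigma^nH\pi_nT$ that is the identity on $\pi_n$. The product of these maps is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $J(R)=\pi_0\bR$. Let $I_m$ be the image of the restriction map $[SP^m,\bR]\to[\Sph,\bR]=\pi_0\bR$. This map is $\pi_0\bR$-linear, so $I_m$ is an ideal. By Proposition \ref{prop:extend}, $I_m$ contains the $m$-th power of each generator $[x]_1[x]_2$ of $J(R)$. So the radical of $I_m$ is the unit ideal, and $1\in I_m$. This holds for all $m$, and Lemma \ref{lem:gem} shows that $\bR$ is a GEM.

Now suppose that $J(R)$ is proper, and choose a prime ideal $\fp$ containing it. Let $K$ be a finite pointed set and let $x$ be a simplex of $R(K)$. We claim that at most one component of $x$ lies outside $\fp$. Given distinct non-base points $k$ and $l$, let $f:K\to 2_+$ send $k$ to $1$, send $l$ to $2$, and send everything else to the base point. Any vertex of the simplex $f_*x$ has components $[x]_k$ and $[x]_l$. Thus $[x]_k[x]_l\in J(R)\subseteq\fp$, and the claim follows because $\fp$ is prime.

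We may therefore define $\varepsilon_K:R(K)\to K=\Sph(K)$ by
\[
\varepsilon_K(x)=\begin{cases}k&\text{if }[x]_k\notin\fp,\\ *&\text{if all components of $x$ lie in }\fp.\end{cases}
\]
This is a map of pointed simplicial sets, since components depend only on the path component of $x$. The sum in the first formula of \eqref{eq:components} has at most one term outside $\fp$. So it lies outside $\fp$ exactly when $f(\varepsilon_K(x))=l$, and $\varepsilon$ is natural in $K$. The other two formulas, and the fact that $\fp$ is prime, show that $\varepsilon$ preserves products and the unit. Hence $\varepsilon:R\to\Sph$ is a map of commutative $\Gamma$-rings.

Finally, $\varepsilon$ is a retraction of the unit. So $\eta\cdot 1\neq 0$ in $\pi_1\bR$, and $\bR$ is not a GEM.
\end{proof}

We can now answer the question from the introduction.

\begin{corollary}\label{cor:classification}
A connective spectrum $Y$ is equivalent to the spectrum of a commutative $\Gamma$-ring if and only if one of the following holds.
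\begin{enumerate}
\item $Y$ is a GEM, and $\pi_0Y$ admits a commutative ring structure for which every $\pi_nY$ admits a module structure.
\item $Y\simeq\Sph\vee Y'$ for some spectrum $Y'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thm:main}. In case (1), apply Example \ref{ex:basic}(1) to the square-zero extension $\pi_0Y\oplus\bigoplus_{n\geq 1}K(\pi_nY,n)$. In case (2), $Y'$ is connective and hence comes from a $\Gamma$-space, so Example \ref{ex:basic}(3) applies.
\end{proof}

\begin{corollary}\label{cor:tests}
A commutative $\Gamma$-ring $R$ is a GEM as soon as one of the following holds:
\begin{enumerate}
\item for some $i\geq 0$, the group $\pi_i\bR$ has no direct summand isomorphic to $\pi_i\Sph$;
\item $\bR$ is complex orientable;
\item $\bR$ is $K(n)$-acyclic for a single prime and a single $n\geq 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
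Each condition rules out a retraction of the unit $\Sph\to\bR$. For (2), recall that $\eta\cdot 1=0$ in a complex orientable ring spectrum.
\end{proof}

We close this section by comparing Theorem \ref{thm:main} with earlier results.

\begin{remark}
The argument of \cite{lewis} and \cite{schwede-gamma} concerns \emph{fibrant} commutative $\Gamma$-rings. For these, $R(1_+)$ is a strictly commutative model of the infinite loop space of $\bR$. Fibrant replacement need not preserve commutativity, so that argument says nothing about the homotopy type of a general $R$. When $R$ is fibrant, the map $R(2_+)\to R(1_+)\times R(1_+)$ is a weak equivalence, so $1\in J(R)$ and we are in case (1) of the theorem.

Lawson's theorem \cite{lawson} applies to every $R$, and it exploits the strict commutativity of $R(1_+)$. Our argument uses $R(2_+)$ instead. The two results are independent. Lawson's example retracts onto the sphere, so Theorem \ref{thm:main} does not exclude it.
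\end{remark}

\section{Additional Results}\label{sec:additional}

\subsection{The commutative monoid axiom}

Lemma \ref{lem:retract} locates the failure of White's axiom for stable equivalences of $\Gamma$-spaces.

\begin{proposition}
The map $j$ is a stable equivalence, but $j^{\boxprod 2}/\Sigma_2$ is not.
\end{proposition}

\begin{proof}
On spectra, $j$ is the inclusion of a finite wedge in a product, so it is a stable equivalence. The filtration in Appendix A of \cite{white} factors $\Sym^2(j)$ as a pushout of $(\Sph\vee\Sph)\wedge j$ followed by $j^{\boxprod 2}/\Sigma_2$. The first map is a pushout of an injective stable equivalence, hence a stable equivalence. The composite has $\Sph\to SP^2$ as a retract. This last map is not an equivalence, because its cofiber is $\Sigma\Sigma^\infty\mathbb{RP}^\infty$ \cite{JTTW}.
\end{proof}

\subsection{Maps to Lubin--Tate theories}

We turn to the second case of Theorem \ref{thm:main}. By Example \ref{ex:basic}(3) there is no further restriction on the underlying spectrum. There is, however, a strong restriction on the multiplication. We regard Lubin--Tate theories as $E_\infty$-rings via the Goerss--Hopkins--Miller theorem \cite{GH}.

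\begin{theorem}\label{thm:height}
Let $R$ be a commutative $\Gamma$-ring. Let $E$ be the Lubin--Tate theory of a formal group of height $n\geq 2$ over a perfect field of characteristic $p$. Then every map of $E_\infty$-rings $\bR\to E$ is zero on $\pi_d$ for all $d>0$.
\end{theorem}

The proof is in Appendix \ref{app:height}, and the idea is as follows. Strict commutativity lifts the power operation for the cyclic group of order $p^2$ to the strict fixed points of $R$. In a stable range these fixed points come from the quotient group of order $p$. In terms of formal groups, a function evaluated on the quotient by a cyclic subgroup $C$ of order $p^2$ would then depend only on $pC$. This is no condition at height one. At greater heights it forces a function of positive weight to vanish.

\subsection{Periodicity}

Burklund, Schlank and Yuan prove that every nonzero $T(n)$-local $E_\infty$-ring admits an $E_\infty$-map to a Lubin--Tate theory of height $n$ over an algebraically closed field (Theorem D of \cite{BSY}). With this result we can remove the reference to $E$.

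\begin{corollary}\label{cor:periodic}
Let $R$ be a commutative $\Gamma$-ring and let $v\in\pi_d\bR$ with $d>0$. Then $\bR[v^{-1}]$ is $K(n)$-acyclic at every prime and for every $n\geq 2$.
\end{corollary}

\begin{proof}
If not, then $L_{K(n)}(\bR[v^{-1}])$ is a nonzero $E_\infty$-ring that is $K(n)$-local, hence $T(n)$-local. It therefore maps to a Lubin--Tate theory $E$ of height $n$. The composite $\bR\to E$ sends $v$ to a unit, contrary to Theorem \ref{thm:height}.
\end{proof}

\begin{remark}
The bound on $n$ is sharp in both results. The space $\CP^\infty$ is modeled by a simplicial abelian group, so $\Sigma^\infty_+\CP^\infty$ comes from a commutative $\Gamma$-ring by Example \ref{ex:basic}(2). Inverting the Bott class gives $KU$, by Snaith's theorem \cite{snaith}.
\end{remark}

\section{Examples}\label{sec:examples}

In the first three subsections we show that various spectra are not equivalent to any commutative $\Gamma$-ring, even as spectra. By Corollary \ref{cor:tests}(1), it is enough to see that the spectrum is not a GEM and that some $\pi_i\Sph$ fails to be a summand of its $i$-th homotopy group. Recall that $\pi_2\Sph=\Z/2$, $\pi_3\Sph=\Z/24$ and $\pi_7\Sph=\Z/240$.

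\subsection{$K$-theory}

\begin{theorem}
None of $ku$, $ko$, $K(\Z)$ and $K(\mathbb{F}_q)$ is the spectrum of a commutative $\Gamma$-ring.
\end{theorem}

\begin{proof}
None of them is $K(1)$-acyclic at a prime not dividing $q$, so none is a GEM. On the other hand $\pi_3ku=\pi_3ko=0$, while $K_3(\Z)=\Z/48$ and $K_2(\mathbb{F}_q)=0$ (see \cite{weibel}).
\end{proof}

Thus no choice of infinite loop space machine can turn the tensor product of vector spaces into a strictly commutative product on a $\Gamma$-space.

\subsection{Bordism and topological modular forms}

\begin{theorem}
None of $MU$, $MSU$, $MSp$, $MSO$, $MSpin$, $MString$ and $\tmf$ is the spectrum of a commutative $\Gamma$-ring.
\end{theorem}

\begin{proof}
Each of these admits a ring map to $KU[1/2]$, so it is not $K(1)$-acyclic at odd primes and is not a GEM. The first five have $\pi_3=0$, and the last two have $\pi_7=0$.
\end{proof}

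\subsection{Truncations and localizations of the sphere}

For $n\geq 1$ the Postnikov section $\tau_{\leq n}\Sph$ is not a GEM, since $\eta$ acts nontrivially on it. It does not have $\Sph$ as a retract, so it is not realizable. More generally, every commutative $\Gamma$-ring with finitely many nonzero homotopy groups is a GEM. The spectra $\Sph[1/p]$, $\Sph_{(p)}$ and $\Sph^\wedge_p$ are not realizable either. They are not GEMs, and $\Z$ is not a summand of their $\pi_0$.

\subsection{Augmented ring spectra}

The $E_\infty$-rings in the next theorem retract onto the sphere and have $\pi_0=\Z$. So they are excluded neither by Theorem \ref{thm:main} nor by \cite{lawson}.

\begin{theorem}
Neither $\Sigma^\infty_+BU$, with the product given by Whitney sum, nor the free $E_\infty$-ring on $S^{2k}$ for any $k\geq 1$ is equivalent, as an $E_\infty$-ring, to a commutative $\Gamma$-ring.
\end{theorem}

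\begin{proof}
Inverting the Bott class in $\Sigma^\infty_+BU$ gives periodic complex bordism \cite{snaith}. This is not $K(2)$-acyclic, so Corollary \ref{cor:periodic} applies. The free $E_\infty$-ring on $S^{2k}$ maps to a Lubin--Tate theory of height two by sending the generator to a unit of degree $2k$, so Theorem \ref{thm:height} applies.
\end{proof}

The unit of the free $E_\infty$-ring on $S^{2k}$ induces an isomorphism on homotopy groups below degree $2k$. So no connectivity hypothesis restores rectification for $\Gamma$-spaces.

\subsection{Other Examples}

Our results leave open whether the following are realizable as $E_\infty$-rings:
\begin{itemize}
\item the Thom spectra $MO$ and $MSO_{(2)}$, whose underlying spectra are GEMs;
\item general connective $E_\infty$-algebras over $H\Z$.
\end{itemize}

\appendix

\section{A Filtration on Fixed Points}\label{app:filtration}

Throughout the appendices, $p$ is a prime, $G$ is cyclic of order $p^2$, and $Z$ is its subgroup of order $p$. Every nontrivial subgroup of $G$ contains $Z$. So for any $G$-set $K$, the group $G$ acts freely on the complement of $K^Z$.

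\begin{proposition}\label{prop:fixed}
Let $X$ be a $\Gamma$-space and $K$ a finite pointed simplicial $G$-set. Suppose that $\widetilde H_i(K/K^Z)=0$ for $i\leq c$. Then the inclusion
\[
X(K^Z)^G\to X(K)^G
\]
is surjective on the stable homotopy groups $\pi_i^s$ for $i\leq c$.
\end{proposition}

We filter by the number of free orbits involved. This resembles White's filtration of a pushout of commutative monoids by the number of letters from the new cell (Appendix B of \cite{white}). Here too each layer is a strict quotient, but in our case the group acts freely. Filtrations by support are standard for $\Gamma$-spaces \cite{BF}, \cite{lydakis}, and related fixed point computations for the spectra $SP^m$ appear in \cite{schwede-sp}.

\begin{proof}
We first take $X$ to be set-valued and $K$ to be a finite pointed $G$-set. For a pointed subset $A\subseteq K$, let $e_A:K\to K$ be the idempotent that sends the complement of $A$ to the base point. The map $X(A)\to X(K)$ is injective, and its image consists of the elements fixed by $e_A$. Since $e_Ae_B=e_{A\cap B}$, each $x\in X(K)$ comes from a smallest such subset, which we call $\supp(x)$. We have $\supp(f_*x)\subseteq f(\supp x)$, with equality when $f$ is injective. In particular the support of a $G$-fixed element is $G$-invariant.

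Let $F_r(K)\subseteq X(K)^G$ consist of the elements whose support contains at most $r$ free orbits. An equivariant map cannot send a non-free orbit to a free one, and a map of $\Gamma$-sets can only shrink supports. So $F_r(K)$ is natural in both $K$ and $X$. The filtration is exhaustive, and $F_0(K)=X(K^Z)^G$.

Let $O_r=G\times\{1,\dots,r\}$, and let $W_r=G\wr\Sigma_r$ be its group of $G$-automorphisms. Identify $K^{r}$ with the set of $G$-maps $O_r\to K$. Let $C_r(K)$ be the quotient obtained by collapsing to a point all maps that are not injections into $K\setminus K^Z$. Thus $C_1(K)=K/K^Z$, and $W_r$ acts freely on $C_r(K)$ away from the base point. Put
\[
Y_r(K)=X\big((O_r)_+\vee K^Z\big)^G\big/F_{r-1}\big((O_r)_+\vee K^Z\big).
\]
Its non-base elements are the fixed elements whose support contains all of $O_r$.

For $r\geq 1$, we claim that $(\phi,y)\mapsto(\phi\vee\mathrm{incl})_*y$ defines a natural bijection
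\begin{equation}\label{eq:layer}
C_r(K)\wedge_{W_r}Y_r(K)\cong F_r(K)/F_{r-1}(K).
\end{equation}
If $\phi$ or $y$ represents the base point, then the image has fewer than $r$ free orbits in its support. So the map is well defined. Conversely, suppose that $\supp(x)$ has exactly $r$ free orbits. Their union is the image of an injection $\phi$, unique up to $W_r$. For each such $\phi$ there is a unique $y$ that maps to $x$, and $y$ is not the base point. This proves the claim.

There is also a natural cofiber sequence for $r\geq 2$,
\begin{equation}\label{eq:config}
\bigvee_{g\in G,\ 1\leq i<r}C_{r-1}(K)\longrightarrow C_{r-1}(K)\wedge C_1(K)\longrightarrow C_r(K).
\end{equation}
The first map is $(k_1,\dots,k_{r-1})\mapsto(k_1,\dots,k_{r-1},gk_i)$ on the summand indexed by $(g,i)$. It is injective because the $k_i$ lie in distinct free orbits.

By naturality, all of this applies degreewise when $X$ and $K$ are simplicial. Induction on $r$ using \eqref{eq:config} and the K\"unneth theorem shows that $\widetilde H_iC_r(K)=0$ for $i\leq c$. The same then holds for $C_r(K)\wedge Y_r(K)$. The reduced chain complex of this space consists of free $\Z[W_r]$-modules, so its coinvariants also have no homology in degrees at most $c$. By \eqref{eq:layer}, the quotient $X(K)^G/X(K^Z)^G$ has no reduced homology in these degrees. The stable Hurewicz theorem completes the proof.
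\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{app:height}

We begin by fixing notation. Let $\kappa$ be the perfect field. Then $\pi_*E=E_0[u^{\pm1}]$, where $|u|=2$ and $E_0=W(\kappa)[[u_1,\dots,u_{n-1}]]$ has maximal ideal $\fm$. Let $F$ be the formal group law over $E_0$. Among the primes of $E_0$ that contain $p$, it has height $n$ only at $\fm$, and it has height one at $(p)$.

Let $y$ be the Euler class of a faithful character of $G$, and put $x=[p](y)$. Then $x$ is inflated from $G/Z$, and by Section 5 of \cite{HKR} we have
\[
E^0(BG)=E_0[[y]]/([p^2](y)),\qquad E^0(B(G/Z))=E_0[[x]]/([p](x)).
\]
Write $\langle p\rangle(x)=[p](x)/x$, and consider the quotients
\[
D'=E_0[[x]]/(\langle p\rangle(x)),\qquad D=E_0[[y]]/(\langle p\rangle([p](y)))=D'[[y]]/([p](y)-x).
\]
By Weierstrass preparation, $D'$ is finite free over $E_0$ and $D$ is finite free over $D'$. The two defining series are congruent to $p$ modulo $x$ and $y$ respectively. Hence $D'$ and $D$ are regular local rings of dimension $n$, and
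\[
D'/(x)=E_0/(p)=D/(y).
\]
In particular $D'\subseteq D$ are domains in which $p$, $x$ and $y$ are nonzero.

For a space $T$, the $E_\infty$-structure gives a power operation $P:E^0(T)\to E^0(BG\times T)$, where $G$ permutes $p^2$ factors cyclically. It is natural and multiplicative. Its restriction to the trivial group is the $p^2$-th power. It is additive modulo transfers from proper subgroups (Chapter VIII of \cite{BMMS}). Such transfers are annihilated by $x$, since $x$ restricts to zero on $Z$, and so they vanish over the domain $D$. We thus obtain a ring homomorphism
\[
P:E_0\to D,\qquad P(g)\equiv g^{p^2}\pmod y.
\]

The next lemma rests on the relation between power operations and isogenies due to Ando \cite{ando} (see also \cite{AHS}). We include the short argument.

\begin{lemma}\label{lem:dominant}
If $\fq$ is a prime of $D$ of height one that contains $p$, then $P^{-1}(\fq)=(p)$.
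\end{lemma}

\begin{proof}
Apply $P$ to the coordinate $t\in E^0(\CP^\infty)$. This gives a series $h(t)\in D[[t]]$ with $h(0)=0$ and $h(t)\equiv t^{p^2}$ modulo $y$. Naturality for the multiplication of $\CP^\infty$, applied on finite skeleta, gives
\[
h(s+_Ft)=h(s)+_{P_*F}h(t),
\]
where $P_*F$ is obtained by applying $P$ to the coefficients of $F$. The coefficient of $t^{p^2}$ in $h$ is a unit. So at each prime of $D$ containing $p$, the series $h$ is a nonzero homomorphism over the residue field, and $F$ and $P_*F$ have the same height there.

Suppose a prime of $D$ contains $P(\fm)$. Then $P_*F$ has height $n$ at this prime, and hence so does $F$. The prime therefore contains $\fm$ and is maximal. The homomorphism $P$ is local, and it induces the bijection $g\mapsto g^{p^2}$ on the residue field $\kappa$. Thus $D/P(\fm)D$ is finite dimensional over $\kappa$. By completeness, $P$ is a finite homomorphism.

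It follows that $E_0/P^{-1}(\fq)$ has the same dimension as $D/\fq$, which is $n-1$. Since $P^{-1}(\fq)$ contains $p$, and $E_0/(p)$ is a domain of dimension $n-1$, the lemma follows.
\end{proof}

We now bring in the $\Gamma$-ring. For elements of $\Frac(D)$, write $a\sim b$ if $a$ is a multiple of $b$ by a unit of $D$.

\begin{lemma}\label{lem:relation}
Let $\varphi:\bR\to E$ be a map of $E_\infty$-rings, let $k>0$, and suppose that $f=gu^k\in\pi_{2k}E$ lies in the image of $\varphi$. Then $y^{k(p^2-p)}P(g)\sim z$ for some $z\in\Frac(D')$.
\end{lemma}

\begin{proof}
Equivariant maps in this proof are maps in the $\infty$-category of spectra with $G$-action. Put $\theta'_K=(K\wedge\varphi)\theta_K:\Sigma^\infty R(K)\to K\wedge E$. This transformation is natural and symmetric monoidal.

Choose $l\geq k$ and a map $\xi:S^{2k+2l}\to|R(S^{2l})|$ such that $\theta'\xi$ is the $2l$-fold suspension of $f$. Let $K=(S^{2l})^{\wedge G}$. Let $V$ be the complex regular representation of $G$, and let $V'=V^Z$. Then $|K|=S^{lV}$ and $|K^Z|=S^{lV'}$. Strict commutativity makes the product $\mu:R(S^{2l})^{\wedge G}\to R(K)$ equivariant. Consider the composite
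\[
\nu:S^{2k+2l}\xrightarrow{\ \delta\ }S^{(k+l)V}\xrightarrow{\ \xi^{\wedge G}\ }|R(S^{2l})|^{\wedge G}\xrightarrow{\ \mu\ }|R(K)|,
\]
where $\delta$ is the diagonal. We describe the equivariant map $\alpha=\theta'_K\nu:S^{2k+2l}\to S^{lV}\wedge E$ in two ways.

First, $\theta'$ is symmetric monoidal, so
\begin{equation}\label{eq:first}
\alpha=(S^{lV}\wedge P(f))\circ\delta .
\end{equation}
Here $P(f):S^{kV}\to E^{\wedge G}\to E$ is the power operation on $f$.

Second, $G$ acts trivially on the source of $\nu$, so $\nu$ lands in $|R(K)^G|$. The reduced homology of $K/K^Z=S^{2lp^2}/S^{2lp}$ vanishes in degrees at most $2lp$, and $2k+2l\leq 2lp$. By Proposition \ref{prop:fixed}, the map $\nu$ factors stably through $R(K^Z)^G$. The action of $G$ on $K^Z$ factors through $G/Z$. Composing with $\theta'_{K^Z}$ therefore gives a $G/Z$-equivariant map $\beta:S^{2k+2l}\to S^{lV'}\wedge E$. By naturality of $\theta'$,
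\begin{equation}\label{eq:second}
\alpha=(\iota\wedge E)\circ\operatorname{inf}(\beta),
\end{equation}
where $\iota:S^{lV'}\to S^{lV}$ is the inclusion and $\operatorname{inf}$ denotes inflation.

For complex representations $U_1$ and $U_2$, the Thom isomorphism shows that the equivariant homotopy classes $S^{U_1}\to S^{U_2}\wedge E$ form a free $E^0(BG)$-module of rank one. Inflation carries generators to generators. An inclusion of representation spheres acts, up to a unit, by the Euler class of the complementary representation. The class $P(u^k)$ is a generator, because its underlying nonequivariant map is a unit and $E^0(BG)$ is local. So $P(f)=P(g)P(u^k)$ corresponds to a unit multiple of $P(g)$.

Each of the $p^2-p$ faithful characters of $G$ has Euler class a unit multiple of $y$. Each of the remaining $p-1$ nontrivial characters has Euler class a unit multiple of $x$. Comparing \eqref{eq:first} with \eqref{eq:second} and passing to $D$, we find
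\[
\big(y^{p^2-p}x^{p-1}\big)^{k+l}P(g)\sim y^{l(p^2-p)}\,b,
\]
where $b\in D'$ is the image of $\beta$. Take $z=b/x^{(p-1)(k+l)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
The odd homotopy of $E$ vanishes. Suppose that some $gu^k$ with $g\neq0$ and $k>0$ lies in the image of $\pi_{2k}\bR$. Write $g=p^ag_0$, where $g_0$ is not divisible by $p$. Since $P(g)=p^aP(g_0)$, Lemma \ref{lem:relation} gives
\begin{equation}\label{eq:final}
y^{k(p^2-p)}P(g_0)\sim z_0\qquad\text{for some }z_0\in\Frac(D').
\end{equation}
We will compare valuations at two primes of $D$.

The first prime is $\fq_1=(y)$. For the second, observe that
\[
D/(x)=(E_0/(p))[[y]]/([p](y))
\]
is free of rank $p^n$ over the domain $E_0/(p)$. If $y$ were nilpotent in this ring, then the Weierstrass polynomial of $[p](y)$ modulo $p$ would be $y^{p^n}$. This is impossible, because $F$ has height one at $(p)$ and $n\geq 2$. Hence some minimal prime $\fq_2$ over $xD$ does not contain $y$.

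Both $\fq_1$ and $\fq_2$ have height one and contain $x$, so both contain $p$. Since $D$ is finite free over $D'$, both contract to the height one prime $(x)$ of $D'$. Therefore their valuations $v_1$ and $v_2$ restrict on $\Frac(D')$ to positive multiples of the same valuation. In particular, $v_1(z_0)=0$ if and only if $v_2(z_0)=0$.

By Lemma \ref{lem:dominant}, $P(g_0)$ lies in neither prime. So \eqref{eq:final} gives
\[
v_1(z_0)=k(p^2-p)>0\qquad\text{and}\qquad v_2(z_0)=0.
\]
This contradiction proves the theorem.
\end{proof}

\end{document}
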